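\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\AF}{\mathfrak A}
\newcommand{\BF}{\mathfrak B}
\newcommand{\KF}{\mathfrak K}
\newcommand{\SF}{\mathfrak S}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
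\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Two-term asymptotics for polynomially compact operators]{Two-term eigenvalue asymptotics for polynomially compact pseudodifferential operators and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the second term in the eigenvalue asymptotics for polynomially compact zero order pseudodifferential operators, in every dimension and for every order of degeneracy. The effective symbol need not be elliptic and its eigenvalues may cross. In low dimensions its kernel contributes to the second term. The result applies to the Neumann--Poincar\'e operators of elasticity and electrostatics, without curvature conditions.
\end{abstract}
\maketitle

\section{Introduction}

A self-adjoint zero order pseudodifferential operator on a closed $d$-dimensional manifold is polynomially compact when its essential spectrum is a finite set. The interest in such operators comes from the Neumann--Poincar\'e (NP) operator of 3D elasticity, whose essential spectrum consists of three points, see \cite{AAL}, \cite{AKM}. Let $n_\pm(\tau)$ count the eigenvalues lying near one such point, above or below it, at a distance greater than $\tau$. G.~Rozenblum proved in \cite[Theorems 2.1 and 5.3]{R1} that
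\begin{equation}\label{one}
 n_\pm(\tau)=C_\pm\tau^{-d/l}+o(\tau^{-d/l}),\qquad \tau\to+0,
\end{equation}
where $l=1$ in the nondegenerate case and $l=2,3,\dots$ in the degenerate ones. His proof is a reduction to the theorem of M.~Birman and M.~Solomyak \cite{BS} for an operator of order $-l$. Following \cite{R2}, where the coefficients for the NP operator are studied further, we call the principal symbol of this operator the \emph{effective symbol}.

For elliptic operators much more than the leading term is known. The sharp remainder estimate is due to L.~H\"ormander \cite{Ho}, and the second term, when periodic trajectories have measure zero, to J.~Duistermaat and V.~Guillemin \cite{DG}. Systems were treated by V.~Ivrii, see \cite{Iv}, \cite{Iv100}; for their second coefficient in the case of simple eigenvalues see \cite{CDV}, \cite{ASV}. Quite recently Y.-G.~Ji, D.~Kawagoe and Y.~Miyanishi \cite{JKM} applied the elliptic theory to the electrostatic NP operator on surfaces of positive Gaussian curvature, and showed that its second term vanishes under the non-periodicity condition.

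The effective symbol, however, is in general far from elliptic. Its eigenvalues may change sign, cross, or vanish on arbitrary closed sets. Remainder estimates for operators of negative order and for degenerate pencils were obtained in \cite{Le}, \cite{An}, \cite{DR}. Remainders and second terms are also studied in \cite[Sect.~11.8]{Iv}, see the account in \cite{R3}. We are not aware of a two-term formula that covers an arbitrary matrix symbol.

In this paper we establish such a formula:
\begin{equation}\label{two}
 n_\pm(\tau)-C_\pm\tau^{-d/l}=
 \begin{cases}
 (D_\pm+o(1))\,\tau^{-(d-1)/l},& d>l+1,\\
 (D_\pm+E_\pm+o(1))\,\tau^{-1},& d=l+1,\\
 (E_\pm+o(1))\,\tau^{-d/(l+1)},& d<l+1.
 \end{cases}
\end{equation}
The coefficient $D_\pm$ extends the second Weyl coefficient of the elliptic theory. The coefficient $E_\pm$ has no elliptic counterpart: it is produced by the kernel of the effective symbol, at the lower frequencies $|\xi|\asymp\tau^{-1/(l+1)}$. The last line of \eqref{two} holds with no hypothesis. The first two hold with no hypothesis in the mean, and pointwise under a non-periodicity condition, which cannot be omitted. The resulting order of the remainder in \eqref{one} is valid in all cases and is optimal. The NP operators belong to the critical case $d=l+1$, which is the most delicate one. For them we obtain a two-term law in elasticity, and we remove the curvature condition from the theorem of \cite{JKM}.

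The proof uses the homogeneity of the symbol through a commutator identity. It is a sum rule of the Thomas--Reiche--Kuhn type, of the kind used for universal eigenvalue inequalities in \cite{HS}, \cite{LP}. In the critical case this identity loses a logarithm. We remove the loss by adapting the commutators to the symbol, with the help of approximation by polynomials in the manner of Y.~Yomdin \cite{YC}. Ivrii's local trace formula is needed only at the frequencies $|\xi|\asymp\tau^{-1/l}$, and only for the pointwise form of the first two lines of \eqref{two}.

\section{General setting}

Let $\G$ be a closed smooth manifold of dimension $d\ge1$ and $\dot T^*\G=T^*\G\setminus0$. Let $\AF$ be a self-adjoint classical pseudodifferential operator of order zero, acting on half-densities with values in a Hermitian bundle of rank $N$. Let $\omega$ be an isolated point of its essential spectrum. If $\AF$ is polynomially compact, every point of the essential spectrum is of this kind. Choose $\omega_-<\omega<\omega_+$ in the resolvent set, with no other point of the essential spectrum between them. We denote by $n_+(\tau)$ and $n_-(\tau)$ the numbers of eigenvalues of $\AF$ in $(\omega+\tau,\omega_+)$ and in $(\omega_-,\omega-\tau)$.

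The spectral projection $\Pi$ of $\AF$ for $(\omega_-,\omega_+)$ is a contour integral of the resolvent, so it is a classical operator of order zero. The operator
\[
 \BF=(\AF-\omega)\Pi
\]
is compact, hence of order at most $-1$, and $n_\pm(\tau)$ is the number of eigenvalues of $\pm\BF$ greater than $\tau$. We fix an integer $l\ge1$ such that $\BF$ has order at most $-l$. The value $l=1$ is always admissible, and larger values correspond to the degenerate cases of \cite{R1}. Operators of negative order are included in this setting, with $\omega=0$.

In local co-ordinates and an orthonormal frame, let $b+b_1+\dots$ be the Weyl symbol of $\BF$. Thus $b$ is the effective symbol, of degree $-l$, and $b_1$ is the subprincipal symbol, of degree $-l-1$. Let $\beta_1\ge\dots\ge\beta_N$ be the eigenvalues of $b$ at a point $z=(x,\xi)$. Matrix elements at $z$ are taken in a corresponding orthonormal eigenbasis. For a function $f$ on $\R$ we put
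\begin{gather}\label{S}
 \Sc[f]=\sum_j f'(\beta_j)(b_1)_{jj}+\sum_{\beta_j\ne\beta_k}
 \frac{f(\beta_j)-f(\beta_k)-f'(\beta_j)(\beta_j-\beta_k)}{(\beta_j-\beta_k)^2}\,m_{jk},\\ \nonumber
 m_{jk}=\im\sum_\alpha(\partial_{x_\alpha}b)_{jk}(\partial_{\xi_\alpha}b)_{kj}=-m_{kj}.
\end{gather}
Let $\pi_0$ be the orthogonal projection onto $\ker b$. Let $b^\ominus$ be the inverse of $b$ on $(\ker b)^\perp$, extended by zero. With the notation $\{b,r,b\}=\sum_\alpha(\partial_{\xi_\alpha}b\,r\,\partial_{x_\alpha}b-\partial_{x_\alpha}b\,r\,\partial_{\xi_\alpha}b)$, we define the \emph{reduced symbol}
\begin{equation}\label{c}
 c=\pi_0\Bigl(b_1+\frac i2\{b,b^\ominus,b\}\Bigr)\pi_0 .
\end{equation}
It is a measurable Hermitian matrix function, homogeneous of degree $-l-1$. The coefficients in \eqref{two} are
\begin{gather}\nonumber
 C_\pm=\frac1{d(2\pi)^d}\int_{S^*\G}\tr b_\pm^{d/l},\\ \label{coef}
 D_\pm=\frac1{(d-1)(2\pi)^d}\int_{S^*\G}\Sc\bigl[t_\pm^{(d-1)/l}\bigr]\qquad(d\ge l+1),\\ \nonumber
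 E_\pm=\frac1{d(2\pi)^d}\int_{S^*\G}\tr c_\pm^{d/(l+1)}\qquad(d\le l+1).
\end{gather}
Here $t_\pm=\max(\pm t,0)$, and the derivative of $t_\pm$ at $0$ is taken to be $0$. The integral $\int_{S^*\G}$ means $\sum_U\int\vartheta_U(x)\int_{|\xi|=1}(\cdot)\,dS(\xi)\,dx$, where $\{\vartheta_U\}$ is a partition of unity subordinate to the charts. Absolute convergence will follow from Lemma \ref{W}. We set
\[
 \kappa=\max\Bigl\{\frac{d-1}l,\frac d{l+1}\Bigr\},\qquad
 C'_\pm=\begin{cases}D_\pm,&d>l+1,\\ D_\pm+E_\pm,&d=l+1,\\ E_\pm,&d<l+1.\end{cases}
\]

It remains to describe the dynamics. Let $\Sigma_\pm=\{z\in\dot T^*\G:\det(b(z)\mp1)=0\}$. For $z\in\Sigma_\pm$, let $\Hc(z)$ be the convex hull of the tangent vectors
\[
 \bigl(\langle\partial_\xi b\,v,v\rangle,\,-\langle\partial_xb\,v,v\rangle\bigr),\qquad v\in\ker(b(z)\mp1),\quad|v|=1 .
\]
The set $\Sigma_\pm$ is bounded in $\xi$, but it may approach the zero section. We compactify it by adding one point $o$, which represents the whole zero section. A \emph{bicharacteristic} is a continuous curve $\gamma$ in $\Sigma_\pm\cup\{o\}$ which, while in $\Sigma_\pm$, is locally Lipschitz and satisfies $\dot\gamma\in\Hc(\gamma)$ almost everywhere; compare the generalized bicharacteristics in \cite[Sect.~2.1]{Iv100}. A point $z\in\Sigma_\pm$ is \emph{periodic}, with period $t>0$, if $\gamma(0)=\gamma(t)=z$ for some bicharacteristic. The non-periodicity condition is
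\begin{equation}\tag{$N_\pm$}
 \text{the rays through the periodic points of $\Sigma_\pm$ form a null set in $\dot T^*\G$.}
\end{equation}
If $\omega$ is a simple eigenvalue of the principal symbol of $\AF$ and $d\ge l+1$, this is just the usual condition on the closed trajectories of the scalar Hamiltonian $\tr b$, see Proposition \ref{simple}.

\begin{theorem}\label{main}
Define $R_\pm$ by $n_\pm(\tau)=C_\pm\tau^{-d/l}+R_\pm(\tau)\tau^{-\kappa}$. Then the following holds as $\tau\to+0$.
\begin{enumerate}
\item The function $R_\pm$ is bounded, and for every $a>1$,
\[
 \frac1{(a-1)\tau}\int_\tau^{a\tau}R_\pm(t)\,dt\to C'_\pm .
\]
\item If $d<l+1$, then $R_\pm(\tau)\to C'_\pm$.
\item If $d\ge l+1$ and $(N_\pm)$ is satisfied, then $R_\pm(\tau)\to C'_\pm$.
\end{enumerate}
\end{theorem}

In particular, $C'_\pm$ does not depend on the charts and frames.

\begin{remark}
The exponent $\kappa$ is optimal for all $d$ and $l$. Let $L=(1-\Delta)^{1/2}$ for some metric, let $v$ be a real smooth function, and take $\AF=L^{-l/2}vL^{-l/2}+L^{-l-1}$. Then $D_+$ is a positive multiple of $\int_{v>0}v^{(d-l-1)/l}$, and $E_+$ is a positive multiple of the volume of $\{v=0\}$. Condition $(N_\pm)$ cannot be omitted in (3). Indeed, for $\AF=L^{-l}$ on the round sphere, $n_+$ has jumps of order $\tau^{-(d-1)/l}$.
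\end{remark}

Replacing $\BF$ by $-\BF$ changes $c$ to $-c$ and $\Sc[f]$ to $\Sc[f(-\,\cdot)]$. So in the proof we consider the sign $+$ only.

\section{Semiclassical calculus. Two rough estimates}\label{calc}

We fix a chart $U$ and a compact set $K\subset\dot T^*U$. Symbols are supported in $K$, which is enlarged when necessary. For $0<h\le1$ we put
\[
 P=h^{-l}\BF,\qquad \Op(a)=\tilde\vartheta\,a^w(x,hD)\,\tilde\vartheta,\qquad \Tr_h=(2\pi h)^d\Tr,
\]
where $\tilde\vartheta\in C_0^\infty(U;[0,1])$ equals $1$ near the projection of $K$. We write $Z=O_1(\ve)$ if the trace norm of $P^kZ$ is $O(\ve h^{-d})$ for each $k\ge0$. Further, $X\circ Y=\frac12(XY+YX)$ and $H_g=\partial_\xi g\cdot\partial_x-\partial_xg\cdot\partial_\xi$.

We recall what is needed from the calculus, see \cite[Ch.~7--9]{DS}, \cite{Zw}. Let $f$ be smooth and bounded together with all its derivatives. Near $K$, the operators $P$ and $f(P)$ are $h$-pseudodifferential, with symbols $b+hb_1+\dots$ and $f(b)+hf_1+\dots$. For $f(P)$ this follows from the Helffer--Sj\"ostrand formula and a parametrix for $P-\zeta$ constructed near $K$; elsewhere only the self-adjointness of $P$ is used. For $f(t)=(t-\zeta)^{-1}$ the composition rule gives $f_1=-r(b_1+\frac i2\{b,r,b\})r$, with $r=(b-\zeta)^{-1}$. Hence
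\[
 \tr f_1=-\sum_j\frac{(b_1)_{jj}}{(\beta_j-\zeta)^2}-\sum_{j,k}\frac{m_{jk}}{(\beta_j-\zeta)^2(\beta_k-\zeta)}=\Sc[f],
\]
since the terms with $\beta_j=\beta_k$ cancel. By linearity, $\tr f_1=\Sc[f]$ for all $f$. So, for scalar $a$,
\begin{equation}\label{smoothtrace}
 \Tr_h\bigl(f(P)\Op(a)\bigr)=\int a\,\bigl(\tr f(b)+h\Sc[f]\bigr)\,dz+O(h^2).
\end{equation}
Let $T$ be one of $\Op(a)$, $P$, $f(P)$, and let $p$ be $a$, $b+hb_1$, $f(b)+hf_1$, respectively. For \emph{scalar} $g$,
\begin{equation}\label{weyl}
 \frac ih[\Op(g),T]=\Op(H_gp)+O_1(h^2),\qquad \Op(g)\circ T=\Op(gp)+O_1(h^2).
\end{equation}

We also use coherent states. For $z=(x_0,\xi_0)$ and a Schwartz function $\phi$ with values in $\mathbb C^N$, put
\[
 \mathcal U_z\phi(x)=\tilde\vartheta(x)h^{-d/4}e^{i\xi_0\cdot(x-x_0)/h}\phi\bigl((x-x_0)/\sqrt h\bigr),\qquad
 \Psi_zv=\mathcal U_z\bigl(\pi^{-d/4}e^{-|y|^2/2}v\bigr).
\]
The quantization $\Op^+(a)=(2\pi h)^{-d}\int\Psi_za(z)\Psi_z^*\,dz$ preserves positivity and is defined for measurable $a$. For smooth $a$ and $z\in K$,
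\begin{equation}\label{aw}
 \Op^+(a)=\Op(a)+O_1(h),\qquad \Psi_z^*P\Psi_z=b(z)+O(h).
\end{equation}
In particular, the trace norm of $\Op(a)$ is at most $Ch^{-d}(\int|a|\,dz+O(h))$.

\emph{Each remainder above is controlled, polynomially, by finitely many derivatives of the symbols and of $f$.} This will allow them to depend on an additional parameter.

The first estimate controls the singularities in \eqref{S} and \eqref{c}.

\begin{lemma}\label{W}
The function $W=1+\sum_{\beta_j\ne\beta_k}|(\nabla b)_{jk}|^2/|\beta_j-\beta_k|$ is integrable over $K$.
\end{lemma}

\begin{proof}
The sum $u_m=\beta_1+\dots+\beta_m$ is the maximum of $\tr(qb)$ over constant orthogonal projections $q$ of rank $m$. So $u_m+C|z|^2$ is locally convex, and $\Delta u_m$ is a locally finite measure. On the open set $\{\beta_m>\beta_{m+1}\}$ the function $u_m$ is smooth, and perturbation theory gives
\[
 \Delta u_m=\sum_{j\le m}(\Delta b)_{jj}+2\sum_{j\le m<k}\frac{|(\nabla b)_{jk}|^2}{\beta_j-\beta_k}.
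\]
Thus the last sum is locally integrable up to the boundary of this set. Every pair with $\beta_j>\beta_k$ occurs in it for some $m$.
\end{proof}

On $K$ we have $|c|\le CW$ and $|\Sc[f]|\le CW\sup|f'|$, the supremum being taken over $[\beta_N,\beta_1]$. This proves the convergence of the integrals \eqref{coef}.

The second estimate is a rough local Weyl law which remains valid at very small levels. Its proof is a variant of the Berezin--Lieb argument.

\begin{lemma}\label{rough}
There are $C$ and $M$ such that, for $h\le t\le2$ and any matrix symbol $a$,
\[
 \Bigl|\Tr_h\bigl(\one_{P>t}\Op(a)\bigr)-\int\tr(\one_{b>t}\,a)\,dz\Bigr|\le C(h/t)^{1/4}\|a\|_{C^M}.
\]
\end{lemma}

\begin{proof}
Put $q(z)=\one_{b(z)>t}$ and $e(z)=\Psi_z^*\one_{P>t}\Psi_z$, so that $0\le e\le1$. Take a scalar symbol $a_0\ge0$ equal to $1$ on $K$. Since $0\le\Op^+(a_0q)\le\Op^+(a_0)$,
\[
 \Tr_h\bigl((P-t)\Op^+(a_0q)\bigr)\le\Tr_h\bigl(\one_{P>t}(P-t)\Op^+(a_0)\bigr).
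\]
Now $(P-t)\Op^+(a_0)=\Op^+(a_0(b-t))+O_1(h)$. So, by \eqref{aw}, this inequality says that
\[
 \int a_0\sum_j|\beta_j-t|\,|(q-e)_{jj}|\,dz=\int a_0\tr\bigl((b-t)(q-e)\bigr)dz\le Ch .
\]
From $e^2\le e$ we get $\tr(q-e)^2\le\sum_j|(q-e)_{jj}|$. By homogeneity, the set of $z\in K$ where $|\beta_j-t|<\ve t$ for some $j$ has measure $O(\ve)$. Therefore $\int_K\tr(q-e)^2\le C(\ve+h/(\ve t))$. With $\ve=(h/t)^{1/2}$ we obtain $\int_K|q-e|\le C(h/t)^{1/4}$. It remains to use \eqref{aw} and $\Tr_h(\one_{P>t}\Op^+(a))=\int\tr(ea)\,dz$.
\end{proof}

\section{Frequency localization. Reduction of the main theorem}

Let $\Fc$ be the class of continuous functions $F$ which vanish on $(-\infty,1]$, are smooth on $[1,\infty)$ and are constant on $[2,\infty)$. A corner at $t=1$ is allowed, and we set $F'(1)=0$. We write $\dot F(t)=tF'(t)$. With the finite measure $F''$ on $[1,2]$,
\begin{equation}\label{super}
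 F(t)=\int(t-a)_+\,F''(da),\qquad F'(t)=\int\one_{t>a}\,F''(da).
\end{equation}

Choose a radial function $\chi_0\in C_0^\infty(\R^d\setminus0)$ with $\int_0^\infty\chi_0(h\xi)\,dh/h=1$. In each chart put
\[
 \chi=\vartheta_U(x)\chi_0(\xi),\qquad \Lc=\xi\cdot\partial_\xi,\qquad V=\chi\Lc,\qquad \dv V=d\cdot\chi+\Lc\chi,
\]
and let $K$ be a neighborhood of $\supp\chi$. For $F\in\Fc$ and $s>0$ define
\[
 J(h,s)=\Tr_h\bigl(F(P/s)\Op(\dv V)-l\dot F(P/s)\Op(\chi)\bigr).
\]
Let $F^\flat=d\cdot F-l\dot F$. We claim that
\begin{equation}\label{split}
 \Tr F^\flat(\BF/\tau)=\sum_U\int_0^1J(h,\tau h^{-l})\,(2\pi h)^{-d}\,\frac{dh}h+O(1).
\end{equation}
Indeed, $\int_\ve^1\chi_0(h\xi)\,dh/h=\phi(\ve\xi)-\phi(\xi)$, where $\phi\in C_0^\infty$ equals $1$ near $0$. As $\ve\to0$, the operators with Weyl symbols $\vartheta_U\phi(\ve\xi)$ and $\vartheta_U(\Lc\phi)(\ve\xi)$ converge strongly to $\vartheta_U$ and $0$. We can pass to the limit under the trace because $F(\BF/\tau)$ and $\dot F(\BF/\tau)$ have finite rank. The term $\phi(\xi)$ gives fixed trace class operators and contributes $O(1)$.

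The next proposition describes all frequency zones in \eqref{split}. Its four parts are proved in Sections \ref{sumrule}--\ref{high}.

\begin{proposition}\label{zones}
Let $F\in\Fc$.
\begin{enumerate}
\item[(a)] For all $s>0$, $|J(h,s)|\le C\min(1,h/s)$. For $s\ge1$ and every $k$, $|J(h,s)|\le C_khs^{-k}$.
\item[(b)] There are $\delta>0$ and a function $w\ge0$ with $\int_0^1w(s)\,ds/s<\infty$ such that
\[
 |J(h,s)|\le C\,\frac hs\,\bigl(w(s)+s^\delta+(h/s)^\delta\bigr),\qquad h\le s\le1 .
\]
\item[(c)] For fixed $\sigma>0$, $J(h,\sigma h)\to\int\chi\tr\dot F(c/\sigma)\,dz$ as $h\to0$.
\item[(d)] Suppose that $F$ is smooth on $\R$, or that $(N_+)$ holds. Then, for fixed $s>0$, $h^{-1}J(h,s)\to\int\chi\,\Sc[F(\cdot/s)]\,dz$ as $h\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\langle F\rangle_p=p\int_0^\infty F(t)t^{-p-1}dt$. Then $\langle\one_{t>1}\rangle_p=1$, $\langle\dot F\rangle_p=p\langle F\rangle_p$ and $\langle F^\flat\rangle_p=(d-lp)\langle F\rangle_p$. Also
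\begin{equation}\label{mellin}
 \int_0^\infty s^pF(t/s)\,\frac{ds}s=p^{-1}\langle F\rangle_p\,t_+^p ,
\end{equation}
and the same formula holds for $\dot F$.

\emph{Step 1.} We show that $\Tr F^\flat(\BF/\tau)=O(\tau^{-\kappa})$ for every $F\in\Fc$, and that
\begin{equation}\label{flat}
 \tau^\kappa\Tr F^\flat(\BF/\tau)\to\langle F^\flat\rangle_\kappa\,C'_+
\end{equation}
if $F$ is smooth, or $d<l+1$, or $(N_+)$ holds. In the variables $s=\tau h^{-l}$ and $\sigma=s/h$, the integral in \eqref{split}, multiplied by $(2\pi)^d$, equals
\[
 \tau^{-\frac{d-1}l}\int_\tau^\infty h^{-1}J\;s^{\frac{d-1}l}\,\frac{ds}{ls}
 =\tau^{-\frac d{l+1}}\int_\tau^\infty J\;\sigma^{\frac d{l+1}}\,\frac{d\sigma}{(l+1)\sigma}.
\]
If $d>l+1$, part (a) gives an integrable majorant for the first integrand. By (d) and \eqref{mellin}, the limit in \eqref{flat} is then $\langle F\rangle_\kappa D_+$. This is the claim, since $d-l\kappa=1$.

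If $d<l+1$, part (a) gives an integrable majorant for the second integrand. By (c) and \eqref{mellin}, the limit is $\kappa\langle F\rangle_\kappa E_+$. This is the claim, since now $d-l\kappa=\kappa$.

If $d=l+1$, then $\kappa=d-l\kappa=1$. Fix $\ve>0$. For small $\tau$ the zones $s\ge\ve$ and $\sigma\le1/\ve$ are disjoint, and we treat them as in the first and the second case, respectively. By (b), the zone between them contributes at most $C\tau^{-1}(\int_0^\ve w(s)\,ds/s+\ve^\delta)$. We let $\tau\to0$ and then $\ve\to0$. The limit integrals converge absolutely by Lemma \ref{W}, and we obtain $\langle F\rangle_1(D_++E_+)$.

\emph{Step 2.} Let $F\in\Fc$ be smooth, and let $G(\tau)=\Tr F(\BF/\tau)=\int_1^2n_+(\tau t)F'(t)\,dt$. Then
\[
 \bigl(\tau^{d/l}G(\tau)\bigr)'=l^{-1}\tau^{d/l-1}\Tr F^\flat(\BF/\tau).
\]
By the Birman--Solomyak formula \eqref{one} for $\BF$ (see \cite{BS}, \cite[Theorem 6.1]{Po}), $\tau^{d/l}G(\tau)\to\langle F\rangle_{d/l}C_+$. Since $\kappa<d/l$, we can integrate \eqref{flat} from $0$ and get
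\begin{equation}\label{G}
 \Tr F(\BF/\tau)=\langle F\rangle_{d/l}\,C_+\tau^{-d/l}+\langle F\rangle_\kappa\,C'_+\tau^{-\kappa}+o(\tau^{-\kappa}).
\end{equation}

\emph{Step 3.} Take $F_1\in\Fc$ which equals $(1-t^{d/l})/d$ for $1\le t\le3/2$ and vanishes for $t\ge2$. Then $F_1^\flat=1$ on $(1,3/2)$. So $F_0=\one_{t>1}-F_1^\flat$ is a smooth function in $\Fc$, and
\[
 n_+(\tau)=\Tr F_0(\BF/\tau)+\Tr F_1^\flat(\BF/\tau).
\]
Here $\langle F_0\rangle_{d/l}=1$ and $\langle F_0\rangle_\kappa+\langle F_1^\flat\rangle_\kappa=1$. Steps 1 and 2 now give the boundedness of $R_+$ and statements (2), (3). Finally, \eqref{G} means that
\[
 \int_1^2\bigl(R_+(\tau t)-C'_+\bigr)t^{-\kappa}F'(t)\,dt\to0\qquad\text{for all }F'\in C_0^\infty(1,2).
\]
As $R_+$ is bounded, the same holds with $t^{-\kappa}F'$ replaced by any function in $L^1(1,2)$. This gives (1) for $a\le2$, and then for all $a$.
\end{proof}

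\section{A sum rule. Estimates in all zones}\label{sumrule}

\begin{lemma}\label{trk}
Let $T$, $G$, $\Phi$ be bounded self-adjoint operators, with $T$ compact, and let $t>0$. Then
\[
 \bigl|\Tr\bigl((T-t)_+[G,\Phi]+\one_{T>t}\,(\Phi\circ[G,T])\bigr)\bigr|
 \le\frac14\sum_{X=G,\Phi}\Tr\bigl(\one_{T>t}[X,[X,T]]\bigr).
\]
\end{lemma}

\begin{proof}
Use an orthonormal eigenbasis of $T-t$, with eigenvalues $\lambda_j$, and put $e_j=\one_{\lambda_j>0}$. Only finitely many $e_j$ are nonzero, so the sums below converge absolutely. The trace on the left equals
\[
 \sum_{j,k}\Bigl(e_j\lambda_j-e_k\lambda_k-\tfrac12(e_j+e_k)(\lambda_j-\lambda_k)\Bigr)G_{jk}\Phi_{kj}
 =\frac12\sum_{j,k}(e_j-e_k)(\lambda_j+\lambda_k)G_{jk}\Phi_{kj}.
\]
If $e_j\ne e_k$, then $|\lambda_j+\lambda_k|\le|\lambda_j-\lambda_k|$. On the other hand,
\[
 \Tr\bigl(\one_{T>t}[X,[X,T]]\bigr)=\sum_{e_j\ne e_k}|\lambda_j-\lambda_k|\,|X_{jk}|^2 .
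\]
It remains to use $2|G_{jk}\Phi_{kj}|\le|G_{jk}|^2+|\Phi_{jk}|^2$.
\end{proof}

By a \emph{representation} of $V$ we mean a finite sum $V=\sum_a\varphi_aH_{g_a}$ with real scalar symbols $\varphi_a$, $g_a$. With $\Phi_a=\Op(\varphi_a)$ and $G_a=\Op(g_a)$, we associate to it the operators
\[
 \Dc=\frac ih\sum_a[G_a,\Phi_a],\qquad \Vc(T)=\frac ih\sum_a\Phi_a\circ[G_a,T].
\]
Since $\dv(\varphi H_g)=H_g\varphi$, formulas \eqref{weyl} give
\begin{equation}\label{rep}
 \Dc=\Op(\dv V)+O_1(h^2),\qquad \Vc(T)=\Op(Vp)+O_1(h^2).
\end{equation}
So, to this accuracy, $\Dc$ and $\Vc$ do not depend on the representation. By Lemma \ref{trk},
\begin{equation}\label{basic}
 \bigl|\Tr_h\bigl((T-t)_+\Dc+\one_{T>t}\Vc(T)\bigr)\bigr|\le\frac1{4h}\sum_a\sum_{X=G_a,\Phi_a}\Tr_h\bigl(\one_{T>t}[X,[X,T]]\bigr).
\end{equation}

\begin{proof}[Proof of Proposition \ref{zones}(a)]
The bound $|J|\le C$ holds because $F$ and $\dot F$ are bounded. Take the \emph{standard} representation: $\varphi_\alpha=-\chi\xi_\alpha$, and $g_\alpha=x_\alpha$ near $\supp\chi$, $\alpha=1,\dots,d$. Denote the corresponding $\Vc$ by $\Vc_0$. Since $\Lc b=-lb$,
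\begin{equation}\label{euler}
 \Vc_0(P)=-lP\Op(\chi)+h\Op(q_0)+O_1(h^2)
\end{equation}
with a fixed symbol $q_0$. Also $[X,[X,P]]=O_1(h^2)$. In the trace norm, $\|\one_{P>t}Z\|\le t^{-k}\|P^kZ\|$ and $\|(P-t)_+Z\|\le t^{-k}\|P^{k+1}Z\|$ for every $k\ge0$. So \eqref{basic} with $T=P$ gives
\[
 \bigl|\Tr_h\bigl((P-t)_+\Op(\dv V)-l\,\one_{P>t}P\Op(\chi)\bigr)\bigr|\le C_kht^{-k},\qquad k\ge0 .
\]
Put $t=as$ and integrate against $F''(da)$. By \eqref{super}, the trace turns into $sJ(h,s)$.
\end{proof}

\section{Intermediate frequencies. The critical case}

For $d=l+1$, part (a) gives the same bound $C\tau^{-1}$ for each dyadic zone between $|\xi|=\tau^{-1/(l+1)}$ and $|\xi|=\tau^{-1/l}$. To get a summable bound we use two freedoms in \eqref{basic}: we may replace $P$ by an increasing function of $P$, and we may choose the representation. For small $\mu>0$ put
\[
 \psi(t)=t\,(1+t^2/\mu^2)^{-1/2},\qquad u=\psi(b).
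\]
The Hessian of $u$ turns out to be concentrated near hypersurfaces. We construct a representation whose Hamiltonian fields are almost tangent to them.

\subsection{An adapted representation}

\begin{lemma}\label{geom}
For small $\mu$ there is a representation $V=\sum_a\varphi_aH_{g_a}$ with $O(\mu^{-d})$ terms such that the $C^k$ norms of $\varphi_a$, $g_a$ are $O(\mu^{-k})$ and
\[
 \sum_a\int\bigl(|H_{\varphi_a}^2u|+|H_{g_a}^2u|\bigr)\,dz\le C\mu^{1/25}.
\]
\end{lemma}

\begin{proof}
Put $n=2d$ and $\ell=\mu^{1/5}$. We write $A\lesssim B$ for $A\le C\mu^{-1/100}B$. Let $Q$ run over the cubes of side $3\ell$, centered at points of $\ell\mathbb Z^n$, which meet $\supp\chi$. For a unit vector $\nu$, let $|\nabla^2u|_\nu$ be the norm of the Hessian of $u$ with its first argument restricted to $\nu^\perp$.

\emph{Step 1.} We prove that
\begin{equation}\label{var}
 \int_K\bigl(|\nabla u|+|\nabla\Lc u|\bigr)\lesssim\mu,\qquad \int_K|\nabla^2u|\lesssim1,\qquad
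 \sum_Q\int_Q|\nabla^2u|_{\nu_Q}\lesssim\ell^{1/2}
\end{equation}
for suitable unit vectors $\nu_Q$.

We have $\Lc u=\tilde\psi(b)$ with $\tilde\psi(t)=-lt\psi'(t)$. Thus \eqref{var} is a statement about $\psi(b)$ and $\tilde\psi(b)$, and we prove it without using homogeneity. As maps of Hermitian matrices, $\psi$ and $\tilde\psi$ have $k$-th derivatives $O(\mu^{1-k})$, $k\ge0$. Extend $b$ smoothly from a neighborhood of $K$ to a large cube. By Jackson's theorem, for any fixed $\ve_1>0$ it can be approximated there in $C^2$, with error $O(\mu^{10})$, by a Hermitian polynomial of degree at most $\mu^{-\ve_1}$. So we may assume in this step that $b$ is such a polynomial.

Let $v_i$ be the real components of $\nabla u$; they are uniformly bounded. The maps $\psi$, $\tilde\psi$ and the differential of $\psi$ are semialgebraic, jointly in the matrix and in $\mu$. Hence the graphs of $v_i$ and of the components of $\psi(b)$, $\tilde\psi(b)$ are described by a bounded number of polynomial equations and inequalities of degree $O(\mu^{-\ve_1})$. We use two facts.
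\begin{itemize}
\item The number of connected components of a set so described is bounded by a power of the degree (Oleinik--Petrovskii, Milnor, Thom; see \cite[Ch.~7]{BPR}).
\item In a fixed ball, the $r$-neighborhood of the zero set of a nonzero polynomial of degree $D$ has volume at most $CD^nr$, for $r\le1$ \cite{Wo}.
\end{itemize}
We fix $\ve_1$ so small that these powers of the degree are $\lesssim1$.

Regular preimages of a value are isolated points of a level set. By the first fact, a component of $\psi(b)$ or $\tilde\psi(b)$, or a function $v_i$, restricted to a co-ordinate line, has $\lesssim1$ regular preimages of each value. The same is true of the map $z\mapsto(v_i(z),v_j(z+z'))$ restricted to a co-ordinate plane, for any fixed small $z'$. The area formula on these lines and planes gives the first two bounds in \eqref{var}, and also
\begin{equation}\label{wedge}
 \int_{K\cap\{|v_i|\le\ell\}}|\nabla v_i|\lesssim\ell,\qquad \int_K|\nabla v_i(z)\wedge\nabla v_j(z+z')|\,dz\lesssim1 .
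\end{equation}

Choose $\nu_Q$ to minimize $y_Q=\sum_i\int_Q|\nabla v_i\wedge\nu_Q|$. We must show that $\sum y_Q\lesssim\ell^{1/2}$. Let $Y=\{\max_i|v_i|>\ell\}$. By \eqref{wedge}, the cubes which do not meet $Y$ contribute $\lesssim\ell$. The set $Y\cap K$ has measure $\lesssim\mu/\ell\le\ell$, and $\partial Y$ lies in the zero set of a nonzero polynomial of degree $O(\mu^{-\ve_1})$. A cube meeting $Y$ either lies in $Y$ or meets $\partial Y$. By the second fact, the number of such cubes is $\lesssim\ell^{1-n}$.

Now $y_Q\le\sum_j\int_Q|\nabla v_j|$, and, by minimality, for every $z''$,
\[
 y_Q\,|\nabla v_j(z'')|\le\sum_i\int_Q|\nabla v_i(z)\wedge\nabla v_j(z'')|\,dz .
\]
Integrate over $z''\in Q$ and sum over $j$ and $Q$. Using \eqref{wedge} with $z'=z''-z=O(\ell)$, we obtain $\sum_Qy_Q^2\lesssim\ell^n$. By the Cauchy--Schwarz inequality, the cubes meeting $Y$ contribute $\lesssim(\ell^{1-n}\ell^n)^{1/2}$. This proves \eqref{var}.

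\emph{Step 2.} We return to the original $b$. Write $\chi=\sum\chi_Q$ with $\chi_Q\in C_0^\infty(Q)$, and take $\rho_Q\in C_0^\infty(Q)$ equal to $1$ near $\supp\chi_Q$. The $k$-th derivatives of these functions are $O(\ell^{-k})$.

The unitary group acts transitively on the sphere. So there are affine co-ordinates $(y,\eta)$ with origin at the center of $Q$, both orthonormal and symplectic, whose $y_1$-axis is directed along $\nu_Q$. The Lie derivatives of the symplectic form along $\Lc$ and along $\eta\cdot\partial_\eta$ both equal the form itself. Hence $\Lc-\eta\cdot\partial_\eta=H_{g_0}$ for a quadratic polynomial $g_0$ with bounded coefficients, and
\[
 \chi_Q\Lc=\chi_QH_{g_0}+\sum_\alpha(-\chi_Q\eta_\alpha/\ell)\,H_{\ell y_\alpha}.
\]
Each of these $d+1$ terms has the form $\varphi H_g$, where $|\nabla^k\varphi|\le C_k\ell^{-k}$ and $g$ is a polynomial of degree at most $2$ with bounded coefficients. Moreover, $H_g=Z$ or $H_g=\Lc+Z$, where $Z\perp\nu_Q$ and $|Z|\le C\ell$ on $Q$.

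To localize $g$, put $r=\ell^{9/4}$ and use the identity
\[
 \varphi H_g=\sqrt r\,\varphi\cos(g/r)\,H_{\sqrt r\rho_Q\sin(g/r)}-\sqrt r\,\varphi\sin(g/r)\,H_{\sqrt r\rho_Q\cos(g/r)} .
\]
This gives our representation. Let $f$ be any of the four functions on the right. It is supported in $Q$, and $|\nabla^kf|\le C_kr^{1/2-k}$. The field $H_f$ is the sum of three fields: one of size $O(\sqrt r/\ell)=O(\ell^{1/8})$, one orthogonal to $\nu_Q$ and of size $O(\ell/\sqrt r)=O(\ell^{-1/8})$, and a multiple $O(r^{-1/2})\Lc$ of $\Lc$. Also $|\nabla^2u(\Lc,\cdot)|\le|\nabla\Lc u|+|\nabla u|$. Therefore
\[
 |H_f^2u|\le C\Bigl(\ell^{1/4}|\nabla^2u|+\ell^{-1/4}|\nabla^2u|_{\nu_Q}+r^{-2}\bigl(|\nabla u|+|\nabla\Lc u|\bigr)\Bigr).
\]
By \eqref{var}, the sum of the integrals is $\lesssim\ell^{1/4}+r^{-2}\mu\le2\mu^{1/20}$. Finally, $\frac1{20}-\frac1{100}=\frac1{25}$.
\end{proof}

\subsection{Proof of Proposition \ref{zones}(b)}
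Put
\[
 w(s)=\int_KW(z)\,\#\{j:s<\beta_j(z)\le2s\}\,dz .
\]
Then $\int_0^\infty w(s)\,ds/s\le N\log2\int_KW<\infty$, by Lemma \ref{W}.

Let $\ve=\max(s,h/s)$, so that $h\le\ve^2$. Let $\mu=\ve^{\delta_0}$, where $\delta_0\in(0,1/4)$ will be chosen at the end. By (a), we may assume that $\ve$ is small, so $8s\le\mu^2$. The remainders of Section \ref{calc} now acquire factors $\mu^{-M}$, with exponents $M$ independent of $\delta_0$. We write $\approx$ for equality up to $O(hw(s)+h\ve^{1/4}\mu^{-M})$.

Put $f(t)=sF(t/s)$. Then $|f'|\le C\one_{(s,2s]}$. By \eqref{super} and Lemma \ref{rough}, $h\Tr_h(f'(P)\Op(q_0))\approx0$. So, by \eqref{euler},
\begin{equation}\label{b1}
 sJ(h,s)\approx\Tr_h\bigl(f(P)\Op(\dv V)+f'(P)\Vc_0(P)\bigr).
\end{equation}

Next we pass from $P$ to $T=\psi(P)$. Define $\tilde f$ by $\tilde f(\psi(t))=f(t)$ and extend it by constants. Then $\tilde f(T)=f(P)$ and $\tilde f'(T)=f'(P)/\psi'(P)$. The measure $\tilde f''$ is supported in $\psi([s,2s])$ and has uniformly bounded mass. We claim that
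\begin{equation}\label{b2}
 \Tr_h\bigl(f'(P)\Vc_0(P)\bigr)\approx\Tr_h\bigl(\tilde f'(T)\Vc_0(T)\bigr).
\end{equation}
Let $\varpi(t)=1+\phi(t/\mu^2)/|t|$, where $\phi\ge0$ is smooth, vanishes for $|t|\le1/2$ and equals $1$ for $|t|\ge1$. Since $0<\psi'\le1$ and $|\psi''(t)|\le3|t|/\mu^2$,
\[
 |\psi(\lambda')-\psi(\lambda)-\psi'(\lambda)(\lambda'-\lambda)|\le C\varpi(\lambda')(\lambda'-\lambda)^2,\qquad\lambda\in[s,2s],\quad\lambda'\in\R .
\]
Moreover, $\psi'(\lambda)\ge1/2$ for these $\lambda$. In an eigenbasis of $P$, with eigenvalues $\lambda_j$,
\[
 (\Phi\circ[G,T])_{jj}=i\sum_k\bigl(\psi(\lambda_k)-\psi(\lambda_j)\bigr)\im(G_{jk}\Phi_{kj}),
\]
and similarly for $P$ in place of $T$. So the two sides of \eqref{b2} differ by at most
\[
 \frac Ch\sum_X\Tr_h\bigl(\one_{s<P\le2s}\,[P,X]^*\varpi(P)[P,X]\bigr),
\]
where $X=\Op(g)$ runs over the $2d$ operators of the standard representation. We have
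\[
 [P,X]^*\varpi(P)[P,X]=h^2\Op\bigl((H_gb)\varpi(b)(H_gb)\bigr)+O_1(h^3\mu^{-M}).
\]
By Lemma \ref{rough}, it is enough to estimate
\[
 h\int\sum_{s<\beta_j\le2s}\sum_k\varpi(\beta_k)\,|(H_gb)_{jk}|^2\,dz .
\]
If $\varpi(\beta_k)\ne1$, then $|\beta_k|\ge4s$, so $\varpi(\beta_k)\le1+C/|\beta_j-\beta_k|$. Thus this expression is $O(hw(s))$, and \eqref{b2} is proved.

Finally, let $\Dc$ and $\Vc$ correspond to the representation of Lemma \ref{geom}. By \eqref{rep}, \eqref{b1} and \eqref{b2},
\[
 sJ(h,s)\approx\Tr_h\bigl(\tilde f(T)\Dc+\tilde f'(T)\Vc(T)\bigr).
\]
For each operator $X=\Op(g)$ of this representation, $[X,[X,T]]=-h^2\Op(H_g^2u)+O_1(h^3\mu^{-M})$. We integrate \eqref{basic} against $\tilde f''(dt)$ and bound its right-hand side by trace norms. Lemma \ref{geom} gives
\[
 |sJ(h,s)|\le Ch\bigl(w(s)+\mu^{1/25}+\ve^{1/4}\mu^{-M}\bigr).
\]
Taking $M\ge1$ and $\delta_0=1/(8M)$, we obtain (b). \qed

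\section{Low frequencies. The contribution of the kernel}

\begin{lemma}\label{kernel}
For almost every $z\in K$ the following holds. If $v\in\ker b(z)$ and $c(z)v=\gamma v$, then there are vectors $v_h$ such that $\|v_h-\Psi_zv\|\to0$ and $\|(P/h-\gamma)v_h\|\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Almost every $z$ is a density point of the set $Z$ on which $\dim\ker b$ has the same value as at $z$. Fix such a point and freeze $\pi_0=\pi_0(z)$, $\pi_1=1-\pi_0$. Near $z$ the Schur complement
\[
 \pi_0b\pi_0-\pi_0b\pi_1(\pi_1b\pi_1)^{-1}\pi_1b\pi_0
\]
is a smooth matrix function on the range of $\pi_0$, and its kernel has the same dimension as $\ker b$. So it vanishes on $Z$. Since $z$ is a density point, its whole Taylor series at $z$ vanishes. Let $\ell_1$ and $\ell_2$ be the linear and quadratic terms of the Taylor series of $b$ at $z$, and let $b^\ominus=b^\ominus(z)$. We get
\[
 \pi_0\ell_1\pi_0=0,\qquad \pi_0(\ell_2-\ell_1b^\ominus\ell_1)\pi_0=0 .
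\]
Put $L_1=\ell_1^w(y,D_y)$ and $L_2=\ell_2^w(y,D_y)+b_1(z)$. The Weyl symbol of $L_1b^\ominus L_1$ is $\ell_1b^\ominus\ell_1+\frac1{2i}\{b,b^\ominus,b\}(z)$. Hence
\begin{equation}\label{schur}
 \pi_0L_1\pi_0=0,\qquad\pi_0(L_2-L_1b^\ominus L_1)\pi_0=c(z).
\end{equation}
For a Schwartz function $\phi$, Taylor's formula gives, in $L^2$,
\[
 P\,\mathcal U_z\phi=\mathcal U_z\bigl(b(z)+h^{1/2}L_1+hL_2\bigr)\phi+O(h^{3/2}).
\]
Put $\phi_0=\pi^{-d/4}e^{-|y|^2/2}v$, $\phi_1=-b^\ominus L_1\phi_0$ and $\phi_2=-b^\ominus(L_2-L_1b^\ominus L_1)\phi_0$. By \eqref{schur}, the vector $v_h=\mathcal U_z(\phi_0+h^{1/2}\phi_1+h\phi_2)$ satisfies $(P-h\gamma)v_h=O(h^{3/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zones}(c)]
Let $f=F$ or $f=\dot F$, and let $a$ be a scalar symbol. By \eqref{aw},
\[
 \Tr_h\bigl(f(P/\sigma h)\Op(a)\bigr)=\int a\sum_j\bigl\langle f(P/\sigma h)\Psi_zv_j,\Psi_zv_j\bigr\rangle\,dz+O(h),
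\]
where $\{v_j\}$ is a common orthonormal eigenbasis of $b(z)$ and $c(z)$. Consider the spectral measure of $P/h$ for the vector $\Psi_zv_j$. If $\beta_j\ne0$, then $(P-\beta_j)\Psi_zv_j=O(h^{1/2})$, and this measure escapes to $+\infty$ or $-\infty$ according to the sign of $\beta_j$. If $\beta_j=0$, then, by Lemma \ref{kernel}, it tends to the unit mass at the corresponding eigenvalue of $c(z)$, for almost every $z$.

The function $f$ is continuous except possibly at $1$. By homogeneity, $\sigma$ is an eigenvalue of $c$ only on a null set. By dominated convergence, the trace tends to
\[
 \int a\,\bigl(f(+\infty)\rank b_++\tr f(c/\sigma)\bigr)\,dz .
\]
We substitute this into $J$ and integrate by parts along the rays. On a ray, $\rank b_+$ is constant and $\Lc\tr F(c/\sigma)=-(l+1)\tr\dot F(c/\sigma)$. So the limit of $J$ is $((l+1)-l)\int\chi\tr\dot F(c/\sigma)\,dz$.
\end{proof}

\section{High frequencies. Periodic bicharacteristics}\label{high}

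\subsection{Smooth functions}
Let $f=F(\cdot/s)$ be smooth. By homogeneity, $\Sc[f](x,r\xi)=r^{-1}\Sc[f(r^{-l}\,\cdot)](x,\xi)$. Therefore
\[
 \Lc\tr f(b)=-l\tr\dot f(b),\qquad \Lc\Sc[f]=-\Sc[f]-l\Sc[\dot f].
\]
We apply \eqref{smoothtrace} and integrate by parts. The terms of order zero cancel, and
\begin{equation}\label{smoothJ}
 J(h,s)=h\int\chi\,\Sc[f]\,dz+O(h^2).
\end{equation}
This proves (d) for smooth $F$. Parts (1) and (2) of Theorem \ref{main} are now established.

For a function with a corner we take $s=1$ and write $\Sigma=\Sigma_+$. The argument for any other level is the same, since its bicharacteristics differ by a dilation in $\xi$ and a linear change of time.

\subsection{Short times}
We use two results of Ivrii, see \cite[Sect.~2.1]{Iv100}, \cite[Sect.~2.1, 4.3]{Iv}; other proofs of the second are given in \cite[Ch.~12]{DS} and \cite{ADF}. Let $a$ be a real scalar symbol.

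\smallskip
(I) \emph{If a symbol $q$ equals $1$ near $\supp a$, then $(1-\Op(q))e^{-itP/h}\Op(a)=O_1(h^\infty)$ for sufficiently small $|t|$.}

(II) \emph{Suppose that $b-1$ is microhyperbolic on $\supp a$, that is, at each point its derivative in some direction is positive definite on $\ker(b-1)$. Then there are an open interval $I\ni1$, smooth functions $\gamma_0^a,\gamma_1^a$ on $I$, and a function $\rho$ with $\hat\rho\in C_0^\infty(\R)$, $\hat\rho=1$ near $0$, such that for $\phi\in C_0^\infty(I)$, uniformly in $\lambda\in\R$,}
\begin{equation}\label{ivrii}
 \Tr_h\Bigl(\Op(a)\phi(P)\,h^{-1}\rho\bigl((\lambda-P)/h\bigr)\Bigr)=\phi(\lambda)\bigl(\gamma_0^a(\lambda)+h\gamma_1^a(\lambda)\bigr)+O(h^2).
\end{equation}

\smallskip
These statements are microlocal. By (I) for an operator in $\R^d$ having the same symbol near $K$, and Duhamel's formula, they apply to our $P$. Microhyperbolicity holds everywhere, in the direction $-\Lc$. Comparing \eqref{ivrii} with \eqref{smoothtrace} in polar co-ordinates, we find
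\begin{equation}\label{liouville}
 \Lambda(a):=\gamma_0^a(1)=\frac1l\sum_j\int_{|\xi|=1,\ \beta_j>0}a(x,\beta_j^{1/l}\xi)\,\beta_j^{d/l}\,dS(\xi)\,dx .
\end{equation}
Thus $\Lambda$ is a measure on $\Sigma$, and under $(N_+)$ the periodic points form a $\Lambda$-null set.

Fix a real symbol $a_0$ equal to $1$ near $\supp\chi$. From now on $a$ is supported in the interior of $\{a_0=1\}$. Apply (II) to $a_0^2$, and convolve \eqref{ivrii}, on the scale $h$, with a nonnegative function which is positive on $[-1,1]$ and whose Fourier transform is supported where $\hat\rho=1$. Since $\Op(a_0)^2=\Op(a_0^2)+O_1(h^2)$, this gives, in the Hilbert--Schmidt norm,
\begin{equation}\label{wegner}
 \|\one_{\lambda\le P\le\lambda+h}\Op(a_0)\|_2^2\le Ch^{1-d}\qquad\text{for $\lambda$ near $1$.}
\end{equation}
Let $\phi\ge0$ have small support and equal $1$ near $1$. Define measures on $\R$ by
\[
 \int f\,d\nu_h^a=h^{-1}\Tr_h\Bigl(\Op(a)\phi(P)f\bigl((P-1)/h\bigr)\Bigr).
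\]
We have $\Op(a)=\Op(a_0)\Op(a)\Op(a_0)+O_1(h^\infty)$. Hence $|\nu_h^a|\le C\nu_h^{a_0^2}$, up to a measure of total variation $O(h)$. By \eqref{wegner}, $|\nu^a_h|$ is uniformly bounded on unit intervals.

So every sequence $h\to0$ has a subsequence along which $\nu_h^a\to\nu^a$ vaguely for all $a$. The limit is linear in $a$ and does not depend on $\phi$. It is nonnegative for $a\ge0$, by the sharp G\aa rding inequality. By \eqref{ivrii}, $\rho*\nu^a=\Lambda(a)$, that is,
\begin{equation}\label{near0}
 \widehat{\nu^a}=2\pi\Lambda(a)\,\delta\quad\text{in a neighborhood of }0 .
\end{equation}

\subsection{Long times}
Let $j$ be an embedding of $S^*\G$ into the unit sphere of some $\R^m$, and put $\iota(x,\xi)=|\xi|^{l+2}j(x,\xi/|\xi|)$. The map $\iota$ identifies $\Sigma\cup\{o\}$ with a compact subset of $\R^m$, sending $o$ to $0$. We have $|d\iota(v)|\le C|\xi|$ for $v\in\Hc(z)$. So bicharacteristics become uniformly Lipschitz curves. Their uniform limits are again bicharacteristics, because $\Hc$ is upper semicontinuous and has convex compact values.

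Along a bicharacteristic $\xi\cdot\dot x=-l$, so $\xi(0)\cdot x(t)$ is strictly decreasing for a short time. Hence the periods at points of $K$ exceed some $t_0>0$. Consequently, for each $t_1$, the set $\Sigma(t_1)$ of points of $K$ having a period not greater than $t_1$ is compact.

\begin{lemma}\label{prop}
If $\supp a\cap\Sigma(t_1)=\emptyset$, then $\widehat{\nu^a}=0$ for $0<|t|<t_1$.
\end{lemma}

\begin{proof}
Fix $\ve>0$. By the compactness just described, each point of $\supp a$ has a neighborhood $O$ such that no bicharacteristic joins two points of $\overline O$ in a time belonging to $[\ve,t_1]$. Using a partition of unity, we may assume that $\supp a\subset O$. Take real $\tilde a,q_1\in C_0^\infty(O)$ with $\tilde a=1$ near $\supp a$ and $q_1=1$ near $\supp\tilde a$. Let $\rho_1$ be real, with $\rho_1(0)=1$ and with $\hat\rho_1\in C_0^\infty$ supported near $0$. Put
\[
 Y_t=h^{(d-1)/2}e^{-it(P-1)/h}\rho_1\bigl((P-1)/h\bigr)\Op(a),
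\]
and define $\tilde Y_t$ in the same way using $\tilde a$. By \eqref{wegner}, these operators are bounded in the Hilbert--Schmidt norm, and $\|(P-1)Y_t\|_2=O(h)$. By (I), if $\supp\hat\rho_1$ is small enough, multiplication by $\Op(q_1)$ on the left changes $Y_0$ and $\tilde Y_0$ only by $O(h^\infty)$.

Pass to a subsequence along which the semiclassical measures of $Y_t$ exist. These are nonnegative matrix measures $\mathsf M_t$ on $\dot T^*\G$ such that
\[
 \Tr\bigl(Y_t^*\Op(q)Y_t\bigr)\to\int\tr(q\,d\mathsf M_t)
\]
weakly in $t$, for all compactly supported matrix symbols $q$ in all charts. We have $(b-1)\mathsf M_t=0$. For scalar $q$, the $t$-derivative of the left-hand side is
\[
 \Tr\bigl(Y_t^*\Op(\partial_\xi b\cdot\partial_xq-\partial_xb\cdot\partial_\xi q)Y_t\bigr)+O(h).
\]
So for scalar $q$ the convergence holds for every $t$. The measures $\mathsf m_t=\tr\mathsf M_t$ are carried by $\Sigma$, are vaguely continuous in $t$, and satisfy
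\[
 \partial_t\mathsf m_t+\dv(v_t\mathsf m_t)=0\quad\text{in }\dot T^*\G,\qquad v_t(z)\in\Hc(z).
\]
The last inclusion holds because $d\mathsf M_t/d\mathsf m_t$ is a nonnegative matrix of trace $1$ with range in $\ker(b-1)$. The measure $\mathsf m_0$ is carried by $\overline O$, and $\mathsf m_0(\Sigma)=\lim\|Y_0\|_2^2\ge\mathsf m_t(\Sigma)$.

The measures $\iota_*\mathsf m_t+(\mathsf m_0(\Sigma)-\mathsf m_t(\Sigma))\delta_0$ have constant mass. They satisfy the continuity equation in all of $\R^m$, with the bounded field $d\iota(v_t)$ extended by zero. For test functions which are constant near $0$ this is clear. Any other test function is a uniform limit of such functions, with bounded gradients which converge away from $0$.

We now use the superposition principle \cite[Theorem 8.2.1]{AGS}: a weakly continuous family of probability measures on $\R^m$ which solves the continuity equation with a bounded Borel field is the family of time marginals of a probability measure on the integral curves of this field. In our case almost all these curves are bicharacteristics which lie in $\overline O$ at time $0$. Therefore $\mathsf m_t(\overline O)=0$ for $\ve\le|t|\le t_1$. For such $t$ we get $\|\Op(q_1)Y_t\|_2\to0$, and so
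\[
 \int\rho_1(y)^2e^{-ity}\,d\nu^a(y)=(2\pi)^d\lim\Tr(\tilde Y_0^*Y_t)=0 .
\]
This remains true when $\rho_1(y)$ is replaced by $\rho_1(\ve'y)$, $0<\ve'<1$. Let $\ve'\to0$, and then $\ve\to0$.
\end{proof}

\begin{lemma}\label{lebesgue}
Under $(N_+)$, $\nu_h^a\to\Lambda(a)\,dy$ vaguely as $h\to0$.
\end{lemma}

\begin{proof}
It is enough to identify every limit $\nu^a$ with $a\ge0$. By \eqref{near0} and Lemma \ref{prop}, $\widehat{\nu^a}=2\pi\Lambda(a)\delta$ on $(-t_0,t_0)$ for all $a$. Test this with the translates of a fixed nonnegative function whose Fourier transform is supported in $(-t_0,t_0)$. We get $\nu^a([y,y+1])\le C\Lambda(a)$, with $C$ independent of $a\ge0$ and of $y$.

Fix $t_1$. The set $\Sigma(t_1)$ is compact and $\Lambda$-null. So $a=a'+a''$, where $a',a''\ge0$, $\supp a'\cap\Sigma(t_1)=\emptyset$ and $\Lambda(a'')$ is arbitrarily small. Apply Lemma \ref{prop} to $a'$ and the last bound to $a''$. It follows that $\widehat{\nu^a}=2\pi\Lambda(a)\delta$ on $(-t_1,t_1)$, and $t_1$ is arbitrary.
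\end{proof}

\begin{proof}[End of the proof of Proposition \ref{zones}(d)]
Let $f=F$ or $f=\dot F$, and put $f_h(\lambda)=h^{-1}\int f(\lambda')\rho((\lambda'-\lambda)/h)\,d\lambda'$. The left-hand side of \eqref{ivrii} decays rapidly away from $\supp\phi$, so we may integrate \eqref{ivrii} against $f$. This gives
\[
 \Tr_h\bigl(\Op(a)(\phi f)(P)\bigr)=\int\phi f\,(\gamma_0^a+h\gamma_1^a)\,d\lambda+h\int(f-f_h)(1+hy)\,d\nu_h^a(y)+O(h^2).
\]
All moments of $\rho$ of positive order vanish. Hence
\begin{gather*}
 (f-f_h)(1+hy)=f(1+0)\,\Theta(y)+O\bigl(h(1+|y|)^{-2}+h^2\bigr),\\
 \Theta(y)=\one_{y>0}-\int_{-y}^\infty\rho(y')\,dy' .
\end{gather*}
The function $\Theta$ decays rapidly and has integral zero. It is continuous except at $0$, where the limit of the majorant $\nu_h^{a_0^2}$ has no atom. By Lemma \ref{lebesgue}, the integral against $\nu_h^a$ therefore tends to $0$.

The function $(1-\phi)f$ is smooth and is covered by \eqref{smoothtrace}. Thus $J(h,1)=J_0(F)+hJ_1(F)+o(h)$, where $J_0$, $J_1$ are linear functionals which, near the point $1$, are integrals of $F$ and $F'$ against smooth densities. For smooth $F$, \eqref{smoothJ} gives $J_0(F)=0$ and $J_1(F)=\int\chi\,\Sc[F]$. These equalities extend to all $F\in\Fc$. To see this, smooth the corner in a shrinking neighborhood of $1$, keeping the derivative bounded, and use dominated convergence. It applies by Lemma \ref{W} and because $\Sigma$ has Lebesgue measure zero.
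\end{proof}

The proof of Theorem \ref{main} is complete. We add that in the most important case the point $o$ plays no role in condition $(N_\pm)$.

\begin{proposition}\label{simple}
Let $d\ge l+1$, and suppose that the nonzero eigenvalues of $b$ have locally constant multiplicity. Then $(N_\pm)$ holds if and only if the closed Hamiltonian trajectories of these eigenvalues fill a null subset of the hypersurface $\Sigma_\pm$. In particular, this is so if $\omega$ is a simple eigenvalue of the principal symbol of $\AF$.
\end{proposition}

\begin{proof}
Locally $\Sigma=\{\beta=1\}$ for a smooth eigenvalue $\beta$, and $\Hc(z)=\{H_\beta(z)\}$. The local flow of $H_\beta$ preserves the Liouville measure $\Lambda$. We must show that the trajectories reaching $o$ in finite time form a null set.

Let $S_r$ be the set of points with $|\xi|\ge2r$ which reach $o$ before time $t_1$. Their trajectories cross the layer $r\le|\xi|\le2r$, and $|H_\beta\log|\xi||\le C|\xi|^{-l-1}$. By the invariance of $\Lambda$,
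\[
 \Lambda(S_r)\log2\le Ct_1\int_{r\le|\xi|\le2r}|\xi|^{-l-1}\,d\Lambda .
\]
By \eqref{liouville}, $|\xi|^{-l-1}$ is $\Lambda$-integrable when $d\ge l+1$. So the right-hand side tends to $0$ with $r$, while the sets $S_r$ increase. Hence they are all null.

Finally, $\BF=\Pi\BF\Pi$. So $\rank b\le1$ if $\omega$ is a simple eigenvalue.
\end{proof}

\section{The Neumann--Poincar\'e operators in dimension 3}

Let $\G$ be the smooth boundary of a bounded body in $\R^3$, made of a homogeneous isotropic elastic material. Let $\KF$ be the NP operator of the Lam\'e system, and let $\SF$ be the single layer operator, with the sign that makes it positive. The operator $\AF=\SF^{-1/2}\KF\SF^{1/2}$ is a self-adjoint classical operator of order zero. Its principal symbol has three simple eigenvalues $0,\pm\Bbbk$, where $\Bbbk>0$ depends only on the material. Outside these points, $\AF$ and $\KF$ have the same eigenvalues. For these facts see \cite{AAL} and \cite[Sect.~6, 7]{R1}. The same symmetrization applies to the electrostatic NP operator, which is scalar and of order $-1$, see \cite{MR}. In both cases $d=2$ and $l=1$, and the effective symbol has at most one nonzero eigenvalue, $\beta=\tr b$.

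\begin{theorem}\label{NP}
Let $\omega\in\{0,\Bbbk,-\Bbbk\}$ in the elastic case, and $\omega=0$ in the electrostatic case. If the closed trajectories of $H_\beta$ fill a null subset of $\{\beta=\pm1\}$, then
\begin{equation}\label{NPas}
 n_\pm(\tau)=C_\pm(\omega)\,\tau^{-2}+\bigl(D_\pm(\omega)+E_\pm(\omega)\bigr)\tau^{-1}+o(\tau^{-1}).
\end{equation}
For every smooth body, \eqref{NPas} holds in the mean, in the sense of Theorem \ref{main}(1). With the coefficients computed in the Cartesian frame,
\begin{gather*}
 D_\pm(0)=E_\pm(0)=0,\\
 C_\pm(-\Bbbk)=C_\pm(\Bbbk),\qquad D_\pm(-\Bbbk)=-D_\pm(\Bbbk),\qquad E_\pm(-\Bbbk)=E_\mp(\Bbbk).
\end{gather*}
\end{theorem}

\begin{proof}
The asymptotics follow from Theorem \ref{main} and Proposition \ref{simple}. For the coefficients we use a parity argument; in the electrostatic case a similar one is given in \cite{JKM}.

We say that a symbol $\sum_ja_{m-j}$ of order $m$ has parity $\epsilon=\pm1$ if $a_{m-j}(x,-\xi)=\epsilon(-1)^ja_{m-j}(x,\xi)$ for all $j$. This property is the same for the left and the Weyl symbols. Parities multiply under composition, and parity $+1$ passes from a positive elliptic operator to its powers $\pm\frac12$.

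The kernels of $\SF$ and $\KF$ are sums of smooth functions divided by odd powers of the distance in $\R^3$. So, in local co-ordinates, their terms homogeneous of degree $k$ in $x-y$ are multiplied by $(-1)^{k+1}$ when $x-y$ changes sign. Such a term produces the term of degree $-2-k$ in the symbol. Hence $\SF$ has parity $+1$, while $\KF$ and $\AF$, regarded as operators of order zero, have parity $-1$.

Thus the automorphism $\sum a_{-j}(x,\xi)\mapsto\sum(-1)^ja_{-j}(x,-\xi)$ of the algebra of zero order symbols sends $\AF$ to $-\AF$. It therefore sends $\Pi_\omega$ to $\Pi_{-\omega}$ and $\BF_\omega$ to $-\BF_{-\omega}$. This means that
\[
 b^{(-\omega)}(x,\xi)=b^{(\omega)}(x,-\xi),\qquad b_1^{(-\omega)}(x,\xi)=-b_1^{(\omega)}(x,-\xi).
\]
By \eqref{S} and \eqref{c}, the quantities $\Sc[f]$ and $c$ transform in the same way as $b_1$. This gives the three relations at $\pm\Bbbk$, and also $D_\pm(0)=0$.

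Let $\omega=0$. Then $c(x,-\xi)=-c(x,\xi)$. Since $\AF$ commutes with complex conjugation, we also have $c(x,-\xi)=\overline{c(x,\xi)}$. So $\tr c=0$. Now let $v$ lie in the kernel of the principal symbol of $\Pi$ at $z$. Then $v\in\ker b(z)$, and $\Psi_zv$ is at distance $o(1)$ from $\ker P$. Expanding $v$ in eigenvectors of $c(z)$ and using Lemma \ref{kernel}, we get $c(z)v=0$, for almost every $z$. Thus $\rank c\le1$, and therefore $c=0$ almost everywhere.
\end{proof}

In terms of the eigenvalues $\lambda_j^\pm$ tending to $0$, the theorem says that
\[
 \lambda_j^\pm=\pm C_\pm(0)^{1/2}\,j^{-1/2}+o(j^{-1})
\]
whenever $C_\pm(0)>0$ and the non-periodicity condition holds. For the electrostatic operator this was proved in \cite{JKM} for surfaces of everywhere positive Gaussian curvature. Here the surface is arbitrary, and the elastic operator is included.

\section{Conclusion}

Theorem \ref{main} determines the order and the mean value of the second term for every $d$ and $l$. Some questions remain open.
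\begin{enumerate}
\item When $d\ge l+1$ and $(N_\pm)$ fails, $R_\pm(\tau)$ may oscillate around $C'_\pm$. We have shown that the oscillation is bounded, but we have not described it. In particular, we do not claim that $(N_\pm)$ is necessary for a given operator.
\item For the NP operators the non-periodicity condition is a hypothesis, as it is in \cite{JKM}. We have not verified it for particular surfaces.
\item The coefficients $D_\pm(\Bbbk)$ and $E_\pm(\Bbbk)$ are given by \eqref{coef}, but we have not expressed them through the curvatures of the surface and the Lam\'e constants.
\end{enumerate}

\end{document}
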